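\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defini}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\jcl}{\mathrm{jcl}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\g}{{\bar g}}
\newcommand{\h}{{\bar h}}

\title{Categoricity of the pseudo-$j$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

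\begin{document}
\maketitle

\begin{abstract}
We construct the modular analogue of Zilber's pseudo-exponential field. We give an $\cL_{\omega_1,\omega}(Q)$-sentence describing an algebraically closed field with a modular function that is defined at all but countably many points and satisfies the modular Schanuel conjecture and strong existential closedness. We prove that it has exactly one model in each uncountable cardinality, and that these models are quasiminimal. We then prove, unconditionally, that the model of cardinality continuum arises from the classical $j$-function by moving each argument, outside a countable set, by an element of $\PGL_2(\QQ(\sqrt{-1}))$. This answers a question of Aslanyan and Kirby on blurrings of $j$ for all countable groups containing $\PGL_2(\QQ)^+$.
\end{abstract}

\section{Introduction}

Let $j:\HH\to\CC$ be the modular function, let $\Gamma:=\PSL_2(\ZZ)$ and let $G:=\GL_2(\QQ)^+/\QQ^\times$. For a finite tuple $\g=(g_1,\ldots,g_s)$ in $G$, the points $(j(g_1z),\ldots,j(g_sz))$ trace out an algebraic curve $Z_\g$, and these curves record the functional equations of $j$. We write $\Sigma$ for the set of imaginary quadratic points of $\HH$ and put $k_0:=\QQ^{\rm ab}(j(\Sigma))$. Given a field $K\supseteq k_0$, we let $D(K)$ be the set obtained from $K$ by deleting the numbers of degree at most two over $\QQ$ and restoring $\Sigma$. The group $G$ acts on $D(K)$ by M\"obius transformations, freely outside $\Sigma$.

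A {\it pseudo-$j$ field} is an algebraically closed field $K\supseteq k_0$ with a function
\begin{align*}
J:D(K)\to K
\end{align*}
subject to four conditions, spelled out in Section \ref{axioms}. The {\it modularity} condition says that $J$ is surjective, agrees with $j$ on $\Sigma$, has the $\Gamma$-orbits as its fibres and satisfies the functional equations. The {\it Schanuel} condition says that
\begin{align}\label{MSC}
\td\big(\QQ(x_1,\ldots,x_n,J(x_1),\ldots,J(x_n))/\QQ\big)\geq n
\end{align}
whenever the $x_i\in D(K)\setminus\Sigma$ lie in distinct $G$-orbits. The {\it existential closedness} condition provides generic solutions to systems of equations that are not overdetermined, and the {\it countable closure} condition limits their number. The domain cannot be enlarged: a number of degree at most two is fixed by an element of $G\setminus\Gamma$, so its value would be a singular modulus, and these are already taken on $\Sigma$.

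Recall that an uncountable structure is {\it quasiminimal} if its definable subsets in one variable are countable or co-countable. Our main result is the following:

\begin{teo}\label{main}
In every uncountable cardinality there is exactly one pseudo-$j$ field up to isomorphism, and it is quasiminimal.
\end{teo}

The classical function cannot itself be such a model, since its domain is a half-plane. It turns out that a rearrangement of its arguments is enough to remove this defect. No transcendence conjecture is needed.

\begin{teo}\label{complex}
Let $\Lambda$ be a countable subgroup of $\PGL_2(\CC)$ that contains $G$ and is not contained in $\PGL_2(\RR)$, for instance $\PGL_2(\QQ(\sqrt{-1}))$. There exist a countable subfield $F\subset\CC$ and a $G$-equivariant bijection
\begin{align*}
\pi:\CC\setminus F\to\HH\setminus F,\qquad \pi(x)\in\Lambda x,
\end{align*}
such that $j\circ\pi$ extends to a function $J$ making $\CC$ a pseudo-$j$ field.
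\end{teo}

The {\it blurring} of $j$ by a subgroup $\Lambda$ of $\PGL_2(\CC)$ is the relation
\begin{align*}
B_\Lambda:=\{(x,j(\lambda x)):x\in\CC,\ \lambda\in\Lambda,\ \lambda x\in\HH\}.
\end{align*}
Aslanyan and Kirby proved that $\langle\CC,+,\cdot,B_\Lambda\rangle$ is quasiminimal when $\Lambda=\PGL_2(C)$ for a suitably chosen countable algebraically closed field $C$. They noted that it is not when $\Lambda\subseteq\PGL_2(\RR)$, and asked for which groups it is (\cite{AK}, Question 5.5).

\begin{cor}\label{blur}
Let $\Lambda$ be a countable subgroup of $\PGL_2(\CC)$ containing $G$. Then $\langle\CC,+,\cdot,B_\Lambda\rangle$ is quasiminimal if and only if $\Lambda\not\subseteq\PGL_2(\RR)$.
\end{cor}

The {\it modular Schanuel conjecture} is the inequality (\ref{MSC}) for $j$ on $\HH\setminus\Sigma$. It becomes the assertion that $j$, without any rearrangement, is a restriction of the pseudo-$j$-function:

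\begin{teo}\label{embed}
Let $(K,J)$ be the pseudo-$j$ field of cardinality $2^{\aleph_0}$. The modular Schanuel conjecture holds if and only if there is a field embedding $\iota:\CC\to K$ such that $J(\iota z)=\iota j(z)$ for all $z\in\HH$.
\end{teo}

{\it The idea that makes the construction canonical is due to Daw and Harris} \cite{DH}. An isomorphism that moves one point $x$ must match the infinitely many values $J(gx)$, $g\in G$, all at once. They saw that open image theorems for Galois representations reduce this to finitely many conditions. In their setting the domain of $j$ is a separate sort with no field structure, and the finitely many conditions are met by changing the lift of a point. Here $x$ also satisfies polynomial equations, which a change of lift would destroy. The remaining conditions therefore have to be built into the existential closedness axiom, as a level structure. We show in Section \ref{nec} that categoricity fails for the usual form of that axiom, and that quasiminimality fails if one imposes the symmetry $J(-x)=J(x)$ of the usual extension of $j$ to $\CC\setminus\RR$.

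Pseudo-exponentiation was introduced by Zilber \cite{Z05}, using the predimension method of Hrushovski \cite{Hr}, and was extended to elliptic curves and simple abelian varieties by Bays and Kirby \cite{BK}. We follow their general plan and rely on the categoricity theorem of \cite{BHHKK}. Zilber discussed the case of $j$ in \cite{Z16}, \S2, where he identified the domain as the essential obstacle and speculated about a multivalued extension. Aslanyan, who recently proved existential closedness for $j$ on $\CC\setminus\RR$, records that the corresponding model theory has not been developed for $j$ (\cite{A26}, \S1.4). The known categoricity theorems for uniformising maps, such as \cite{DH}, \cite{E22} and \cite{BN}, are two-sorted, and the predimension construction of \cite{A22} concerns the differential equation of $j$. Fields with a partial $j$-function appear in \cite{E18}, following Harris and Kirby, and in \cite{AEK}. The closest precedent for Theorem \ref{complex} is Kirby's comparison of blurred complex exponentiation with blurred pseudo-exponentiation \cite{K19}. Solving equations by perturbing within a dense group is an idea of \cite{K19}, \cite{AK} and \cite{Ga}. To this we add an argument with derivations and the hyperbolic metric that makes the solutions generic.

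We do not include the derivatives of $j$ in the language, so we do not address the part of the question in \cite{AK} that concerns them. The map $\pi$ is constructed with the axiom of choice, and we claim no regularity for it.

\section{Modular curves}

All fields contain $k_0$, and field embeddings fix $k_0$ unless we say otherwise. We denote by $\overline{k}$ an algebraic closure of $k$, by $e$ the identity of $G$ and by $\Phi_N$ the modular polynomials. An element of a field is {\it special} if it belongs to $j(\Sigma)$. Two elements $w,w'$ are {\it isogenous} if $\Phi_N(w,w')=0$ for some $N$.

\subsection{Levels and towers}

For a tuple $\g$ in $G$, put $j_\g(z):=(j(g_1z),\ldots,j(g_sz))$. The image $Z_\g$ of $j_\g$ is an irreducible closed curve in $\AAA^s$, defined over $\QQ^{\rm ab}$ (\cite{DH}, Lemma 2.6). We call $\g$ a {\it level} if $g_1=e$ and the cosets $\Gamma g_i$ are distinct and are permuted by right multiplication by $\Gamma$. Any finitely many cosets occur in some level. For a level $\g$, the group $\Gamma_\g:=\bigcap_ig_i^{-1}\Gamma g_i$ is normal of finite index in $\Gamma$, and $\Gamma/\Gamma_\g$ acts on $Z_\g$ by permuting coordinates. We regard $Z_\g$ as a cover of $\AAA^1$ through its first coordinate, and we put $\overline{\Gamma}:=\varprojlim\Gamma/\Gamma_\g$.

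Let $K$ be algebraically closed and let $w\in K$ be non-special. A {\it tower} over $w$ is a map $t:G\to K$ such that $t(e)=w$ and $(t(g_1),\ldots,t(g_s))\in Z_\g$ for every tuple $\g$.

\begin{lem}\label{tower}
For each level $\g$, the group $\Gamma/\Gamma_\g$ acts simply transitively on the points of $Z_\g(K)$ above $w$, and each of these points extends to a tower. If $t$ is a tower over $w$, then $t(G)$ is the isogeny class of $w$, and $t(g)=t(h)$ if and only if $\Gamma g=\Gamma h$.
\end{lem}

\begin{proof}
Everything takes place in $\overline{k_0(w)}$, which embeds in $\CC$. There $w=j(z)$ for a point $z$ with trivial stabiliser in $G$, and the points of $Z_\g$ above $w$ are the $j_\g(\gamma z)$ with $\gamma\in\Gamma$. Each assertion follows from this description.
\end{proof}

\subsection{Partial $j$-fields}

\begin{defini}
A {\it partial $j$-field} consists of a field $K$, a $G$-stable set $A$ with $\Sigma\subseteq A\subseteq D(K)$, and a map $J:A\to K$ extending $j|_\Sigma$, such that the fibres of $J$ are the $\Gamma$-orbits and
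\begin{align*}
J_\g(x):=(J(g_1x),\ldots,J(g_sx))\in Z_\g
\end{align*}
for all $x\in A$ and all tuples $\g$. We denote it by $A$, and we write $k(A)$ for the field generated over $k_0$ by $A$ and $J(A)$. An {\it isomorphism} $A\to A'$ is a field isomorphism $k(A)\to k(A')$ that maps $A$ onto $A'$ and commutes with $J$.
\end{defini}

For $x\in A\setminus\Sigma$, the map $g\mapsto J(gx)$ is a tower. Hence $J(x)$ and $J(y)$ are isogenous exactly when $y\in Gx$, and every point of $Z_\g$ above $J(x)$ is of the form $J_\g(\gamma x)$.

A {\it substructure} of $A$ is a $G$-stable subset containing $\Sigma$. We say that $B\supseteq A$ is {\it finitely generated over $A$} if $B\setminus A$ consists of finitely many orbits, and we call a tuple $b$ of representatives of these orbits a {\it basis} of $B$ over $A$. Then $k(B)$ is algebraic over $k(A)(b,J(b))$, where $J$ is applied coordinatewise. When $A=\Sigma$ we omit it from the terminology.

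\subsection{Galois representations}

By Lemma \ref{tower}, the towers over a non-special element form a torsor under $\overline{\Gamma}$. If $w_1,\ldots,w_n$ are non-special elements of a field $L$, the Galois action on towers commutes with this action and gives a homomorphism
\begin{align*}
\rho:{\rm Gal}(\overline{L}/L)\to\overline{\Gamma}^n,
\end{align*}
well defined up to conjugation.

\begin{teo}\label{OI}
Let $w_1,\ldots,w_n\in\CC$ be non-special and pairwise non-isogenous. Let $k$ be either $k_0$ or an algebraically closed subfield of $\CC$ containing none of the $w_i$. If $L\subset\CC$ is a finitely generated extension of $k(w_1,\ldots,w_n)$, then $\rho$ has open image.
\end{teo}

\begin{proof}
Suppose first that $L=k(w_1,\ldots,w_n)$ and, in the second case, that $\td(L/k)=1$. Then this is proved in \cite{DH}, \S5.1, from the theorems of Serre and Ribet. (It is stated there for a torsion free congruence subgroup, which makes no difference to openness.)

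If $k$ is algebraically closed and $u,v\in L$ are algebraically independent over $k$, then the fields $\overline{k(u+mv)}$, $m\in\ZZ$, intersect pairwise in $k$. One of them therefore contains no $w_i$. Replacing $k$ by it lowers the transcendence degree and can only shrink the image, so the restriction on $\td(L/k)$ can be dropped. Finally, the algebraic closure of $k(w_1,\ldots,w_n)$ in a finitely generated extension has finite degree, so such an extension changes the image by a finite index.
\end{proof}

We use this theorem only through the next lemma, which is the argument of Daw and Harris adapted to our setting.

\begin{lem}\label{level}
Let $B$ be a partial j-field with basis $b=(b_1,\ldots,b_n)$ over a substructure $A$. Suppose that $A=\Sigma$, or that $J(A)=k(A)$ is a countable algebraically closed field. Then there is a level $\g$ with the following property.

Let $f:A\to A'$ be an isomorphism onto a substructure of a partial $j$-field $M'$, and let $b'$ be a tuple in $M'$. If $f$ extends to a field embedding sending $(b,J_\g(b))$ to $(b',J_\g(b'))$, then $f$ extends to an isomorphism $B\to A'\cup Gb'$ sending $b$ to $b'$.
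\end{lem}

\begin{proof}
Embed $k(B)$ in $\CC$. The $J(b_i)$ are non-special, pairwise non-isogenous and outside $J(A)$, so Theorem \ref{OI} applies to $L:=k(A)(b,J(b))$. Choose $\g$ such that the image of $\rho$ contains the kernel of $\overline{\Gamma}^n\to(\Gamma/\Gamma_\g)^n$.

For any level $\h$ extending $\g$, the points of $Z_\h^n$ above $J_\g(b)$ then form one Galois orbit over $L(J_\g(b))$. The point $J_\h(b')$ lies above $J_\g(b')$, so the given embedding extends to one sending $J_\h(b)$ to $J_\h(b')$. These extensions are compatible as $\h$ varies, and their union is the required isomorphism.
\end{proof}

\section{Model theory}

\subsection{The predimension}

Let $M$ be a partial $j$-field. For substructures $A\subseteq B$, with $B\setminus A$ a union of $n$ orbits, define
\begin{align*}
\delta(B/A):=\td(k(B)/k(A))-n.
\end{align*}
For a finite tuple $b$ we write $\delta(b/A):=\delta(A\cup Gb/A)$, which is at most $1$ if $b$ is a single point. Transcendence degree gives three properties, valid whenever the terms are defined:
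\begin{enumerate}
\item[(P1)] $\delta(C/A)=\delta(C/B)+\delta(B/A)$;
\item[(P2)] $\delta(B/A\cap B)\geq\delta(A\cup B/A)$;
\item[(P3)] $\delta(b/A)=\delta(b/A_0)$ for all sufficiently large finitely generated $A_0\subseteq A$.
\end{enumerate}
A substructure $X$ is {\it strong} in $M$ if $\delta(b/X)\geq0$ for all $b$. It is {\it closed} in $M$ if $\delta(b/X)>0$ for all $b$ not contained in $X$. By (P1) and (P2), being strong is transitive. For $X$ strong, let $d(b/X)$ be the least value of $\delta(B/X)$ as $B\supseteq X\cup b$ runs over the substructures finitely generated over $X$. The following is standard (cf. \cite{Hr}, \cite{BK}).

\begin{lem}\label{hull}
Let $X$ be strong in $M$.
\begin{enumerate}
\item[(1)] Any $B$ attaining the minimum $d(b/X)$ is strong. One of them, denoted $\langle X,b\rangle$, is contained in every strong substructure containing $X$ and $b$.
\item[(2)] If $\Sigma$ is strong, then $d(\,\cdot\,/\Sigma)$ is the dimension function of a pregeometry $\cl$ on $M$. Its closed sets are the closed substructures, and $d(b/X)$ is the dimension of $b$ over $X$.
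\end{enumerate}
\end{lem}

\begin{proof}
A minimiser $B$ is strong by (P1). If $C\supseteq X\cup b$ is strong, then $\delta(B/B\cap C)\geq0$ by (P2), so $B\cap C$ is also a minimiser. Thus a minimiser with the fewest orbits over $X$ lies in $C$.

The function $d(\,\cdot\,/\Sigma)$ is monotone, grows by at most $1$ when a point is added, and is submodular by (P2). For finitely generated $X$, the claim about $d(b/X)$ follows from (P1). In general, $X$ is the directed union of its finitely generated strong substructures $X_0$. We have $d(b/X_0)\geq d(b/X)$ by (P1) and (P2), with equality for large $X_0$ by (P3). Finally, a $\cl$-closed set contains $\langle\Sigma,b\rangle$ whenever it contains $b$, so it is strong by (P3). A strong $X$ is closed in either sense exactly when $d(x/X)>0$ for all $x\notin X$.
\end{proof}

We abbreviate $\langle\Sigma,b\rangle$ to $\langle b\rangle$. For a tuple lying in a strong substructure, both $\langle b\rangle$ and its dimension can be computed inside that substructure.

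\subsection{Axiomatisation}\label{axioms}

Let $\g$ be a level and let $V\subseteq(\AAA^1\times Z_\g)^n$ be an irreducible closed subvariety over an algebraically closed field. In the $i$th factor, we write $x_i$ for the coordinate on $\AAA^1$ and $y_i$ for the first coordinate on $Z_\g$. For $I\subseteq\{1,\ldots,n\}$, let $\pr_I$ be the projection to the factors indexed by $I$.

We call $V$ {\it free} if no $x_i$ or $y_i$ is constant on $V$, and no relation $x_i=gx_l$ or $\Phi_N(y_i,y_l)=0$, with $i\neq l$ and $g\in G$, holds on $V$. We call it {\it broad} if $\dim\pr_IV\geq|I|$ for all $I$. We call it {\it primitive} if it is free, has dimension $n$, and satisfies $\dim\pr_IV>|I|$ for all non-empty proper $I$. A {\it solution} of $V$ is a point of $V$ of the form $(x_i,J_\g(x_i))_i$.

\begin{defini}
A {\it pseudo-$j$ field} is an algebraically closed field $K\supseteq k_0$ with a map $J:D(K)\to K$ satisfying the following:
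\begin{enumerate}
\item[\textsf{MOD}] The set $D(K)$ is a partial $j$-field, and $J$ is surjective.
\item[\textsf{SCH}] The substructure $\Sigma$ is strong.
\item[\textsf{SEC}] If $V$ is a primitive variety of any level, defined over a subfield $k\subseteq K$ finitely generated over $k_0$, then $V$ has a solution that is generic over $k$.
\item[\textsf{CCP}] Every finite subset of $D(K)$ lies in a countable closed substructure.
\end{enumerate}
\end{defini}

Note that \textsf{SCH} is the inequality (\ref{MSC}). With constants for $k_0$, the first three conditions can be written in $\cL_{\omega_1,\omega}$, and the last uses the quantifier $Q$ for ``there exist uncountably many''.

If $H$ is closed in a pseudo-$j$ field, then every $x\in D(K)$ for which $x$ or $J(x)$ is algebraic over $k(H)$ has $\delta(x/H)\leq0$, and so lies in $H$. Therefore $k(H)=J(H)$ is algebraically closed and $H=D(k(H))$. In particular, Lemma \ref{level} applies over countable closed substructures.

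\subsection{Existence of models}

\begin{prop}\label{exist}
Let $A$ be a partial $j$-field in which $\Sigma$ is strong and every finite subset lies in a countable closed substructure. Then $A$ is a strong substructure of a pseudo-$j$ field of the same cardinality.
\end{prop}

\begin{proof}
Consider the following varieties over $\overline{k(A)}$:
\begin{enumerate}
\item[(a)] $\{x\}\times\AAA^1$, for one $x$ in each $G$-orbit of $D(\overline{k(A)})\setminus A$;
\item[(b)] $\AAA^1\times\{w\}$, for one $w$ in each isogeny class of $\overline{k(A)}\setminus J(A)$;
\item[(c)] all primitive varieties, of all levels.
\end{enumerate}
Choose generic points of these varieties, independent over $\overline{k(A)}$. For each factor $(x_i,\mathbf{y}_i)$ of each point, extend $\mathbf{y}_i$ to a tower $t$ and set $J(gx_i):=t(g)$. We refer to the union of the orbits $Gx_i$ coming from one variety as a {\it block}. Freeness, independence and the choice of representatives ensure that the new orbits are distinct, that their values lie in distinct isogeny classes, and that neither meet those of $A$. So adjoining all blocks gives a partial $j$-field $A^+$.

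Let $Y\subseteq A^+\setminus A$ be a finite union of orbits. By independence,
\begin{align}\label{sum}
\delta(Y/A)=\sum_\beta\delta(Y\cap\beta/A),
\end{align}
summed over the blocks $\beta$. A summand is zero if $Y\cap\beta$ is empty or equal to $\beta$, and is positive otherwise. Hence $A$ is strong in $A^+$.

Now let $X$ be countable and closed in $A$. Let $X^+$ be the union of $X$ and the blocks whose varieties are defined over $\overline{k(X)}$. It is countable, and $k(X^+)$ is independent from $k(A)$ over $k(X)$. We claim that $X^+$ is closed in $A^+$. Let $Y$ be a non-empty finite union of orbits outside $X^+$. By (P1), (P2) and independence,
\begin{align*}
\delta(Y/X^+)\geq\delta(Y\cap A/X)+\delta(Y\setminus A/A).
\end{align*}
By (\ref{sum}), this is positive unless $Y$ is a union of whole blocks. In that case let $\beta$ be one of them, with variety $V$. We have
\begin{align*}
\delta(Y/X^+)\geq\delta(\beta/X^+)\geq\delta(\beta/A\cup X^+)=0.
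\end{align*}
If $\delta(\beta/X^+)=0$, then the generic point of $V$ has the same transcendence degree over $k(X^+)$ as over $k(A\cup X^+)$. So $V$ is defined over $\overline{k(X^+)}$, and hence over $\overline{k(X^+)}\cap\overline{k(A)}=\overline{k(X)}$. This contradicts $\beta\not\subseteq X^+$ and proves the claim.

Every finite subset of $A^+$ lies in some $X^+$, so $A^+$ again satisfies the hypotheses. Iterate the construction $\omega$ times and take the union. By (a) and (b), its field $K$ is algebraically closed and $J$ maps $D(K)$ onto $K$. We obtain \textsf{SCH} by transitivity and \textsf{SEC} from (c). If $X$ is countable and closed at some stage, then the union of $X,X^+,X^{++},\ldots$ is countable, and is closed by (P3). This gives \textsf{CCP}.
\end{proof}

Let $A$ consist of $\Sigma$ and $\kappa$ further orbits $Gx_\alpha$, with all the $x_\alpha$ and $J(x_\alpha)$ algebraically independent. Every substructure of $A$ is closed, so pseudo-$j$ fields exist in every infinite cardinality.

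\section{Categoricity}

\subsection{Necessary conditions}\label{nec}

We first justify two features of the axioms. This subsection is not needed for the proofs of the main theorems. The first feature is the use of $G$ rather than $\PGL_2(\QQ)$.

\begin{prop}
Let $K$ be an uncountable algebraically closed field, let $D\subseteq K$ be co-countable and $\PGL_2(\QQ)$-stable, and let $J:D\to K$ have countable fibres. Suppose that $J(x+1)=J(x)=J(-x)$ and
\begin{align*}
\Phi_3(J(x),Y)=(Y-J(3x))\prod_{a=0}^2\Big(Y-J\Big(\frac{x+a}{3}\Big)\Big)
\end{align*}
for all $x\in D$. Then $\langle K,+,\cdot,J\rangle$ is not quasiminimal.
\end{prop}

\begin{proof}
Let $\Delta(x)$ be the product of the differences of the four roots, taken in a fixed order. For the classical function, $\Gamma$ permutes these roots through $\PSL_2(\mathbb{F}_3)\cong A_4$. So the discriminant of $\Phi_3(X,Y)$ in $Y$ is the square of a non-zero polynomial $P\in\overline{\QQ}[X]$. Therefore $\Delta(x)=\pm P(J(x))$ on $D$, and this is non-zero outside a countable set.

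Replacing $x$ by $-x$ exchanges the roots with $a=1$ and $a=2$ and fixes the other two, so $\Delta(-x)=-\Delta(x)$. The definable set on which $\Delta(x)=P(J(x))\neq0$ is thus disjoint from its negative, and their union is co-countable.
\end{proof}

The second feature is the presence of levels in \textsf{SEC}. The strong existential closedness conjecture for $j$ is usually stated only for subvarieties of $(\AAA^1\times\AAA^1)^n$.

\begin{prop}
If \textsf{SEC} is imposed only for the level $(e)$, then the axioms have non-isomorphic models in every uncountable cardinality.
\end{prop}

\begin{proof}
Let $\Delta(x)$ be the product of the differences of $J(2x)$, $J(x/2)$ and $J((x+1)/2)$. Then $\Delta(\gamma x)=\varepsilon(\gamma)\Delta(x)$, where $\varepsilon$ is the unique character of $\Gamma$ of order two, and $\varepsilon$ takes the value $-1$ on $z\mapsto z+1$. The function $\sqrt{j-1728}$ has the same character. Hence $\Delta^2=(J-1728)P(J)^2$ for a non-zero rational function $P$, with $P^2\in\QQ(X)$.

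Call $x\notin\Sigma$ {\it marked} if $J(x)=x^2+1728$. A marked point is transcendental by \textsf{SCH}, and it has a sign, defined by $\Delta(x)=\pm xP(J(x))$. Each sign is imposed by a primitive curve at the level containing the three maps above. So both signs occur in a pseudo-$j$ field.

Now run the proof of Proposition \ref{exist}, starting from $\kappa$ independent orbits and using only the level $(e)$ in (c). Whichever towers we choose, the result satisfies the weakened axioms. If $x$ is marked, then $x$ and $J(x)$ are interalgebraic. So $x$ is not among the initial orbits, and by (\ref{sum}) its block is a single orbit $Gx_0$ of type (c).

This orbit has no other marked point. Indeed, if $gx$ is marked, then $\Phi_N(x^2+1728,(gx)^2+1728)=0$ for some $N$. For $N>1$, the polynomial $\Phi_N$ is irreducible of degree at least $3$ in each variable, whereas $[\QQ(x):\QQ(x^2)]=2$. So $N=1$ and $gx=\pm x$, which forces $g=e$.

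Write $x=gx_0$. The group $\Gamma\cap g\Gamma g^{-1}$ is conjugate in $\Gamma$ to some $\Gamma_0(N)$, so it contains an element $\gamma$ with $\varepsilon(\gamma)=-1$. Replacing the values $J(hx)$ by $J(h\gamma x)$, for $h\in G$, preserves $J(x_0)$ and $J(x)$ and reverses the sign of $x$. We can therefore choose the towers so that all marked points have the same sign.
\end{proof}

\subsection{Sufficient conditions}

We now verify the conditions of \cite{BHHKK}. The main step is the following:

\begin{prop}\label{rich}
Let $N$ be a closed substructure of infinite dimension in a pseudo-$j$ field $(K,J)$. Let $A\subseteq B$ be finitely generated partial $j$-fields, with $A$ strong in $B$. Then any isomorphism $f$ from $A$ onto a strong substructure $A'\subseteq N$ extends to an isomorphism from $B$ onto a strong substructure $B'\subseteq N$.
\end{prop}

\begin{proof}
If some $C$ with $A\subsetneq C\subseteq B$ has $\delta(C/A)=0$, then a minimal such $C$ is strong in $B$. Otherwise $A\cup Gb$ is strong in $B$ for any point $b$. By induction on the number of orbits, we may therefore assume one of the following:
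\begin{enumerate}
\item[(1)] $\delta(B/A)=0$, and $\delta(C/A)>0$ whenever $A\subsetneq C\subsetneq B$;
\item[(2)] $B\setminus A$ is a single orbit and $\delta(B/A)=1$.
\end{enumerate}

Let $a$ be a basis of $A$ and let $b=(b_1,\ldots,b_n)$ be a basis of $B$ over $A$. Let $\g$ be the level given by Lemma \ref{level} for the basis $(a,b)$ of $B$ over $\Sigma$. Extend $f$ to an embedding $\overline{k(A)}\to K$. Let $V$ be the locus of $(b_i,J_\g(b_i))_i$ over $\overline{k(A)}$, and let $V':=f(V)$. It is enough to find a solution $b'$ of $V'$ that is generic over $k(A')$, provided that $B':=A'\cup Gb'$ is strong and lies in $N$. For then Lemma \ref{level} gives an isomorphism $B\to B'$, which agrees with $f$ on $A$ because it sends $a$ to $f(a)$.

In case (2) we have $V'=\AAA^1\times Z_\g$. Take $b'\in N\setminus\cl(A')$. Then $\delta(b'/A')=d(b'/A')=1$, so the solution is generic and $B'$ is strong.

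In case (1), any generic solution has $\delta(B'/A')=0$, so $B'$ is automatically strong and lies in $\cl(A')\subseteq N$. Suppose first that some $b_i$ or $J(b_i)$ is algebraic over $k(A)$. Then $\delta(b_i/A)\leq0$, so $n=1$ and $V$ is a curve. If $b$ is algebraic, put $b':=f(b)$. If $J(b)$ is algebraic, use \textsf{MOD} to choose $b'$ with $J_\g(b')=f(J_\g(b))$. In both cases $b'$ gives a solution of $V'$. Moreover $b'\notin A'$, because $b\notin A$ and $J(b)\notin J(A)$. As $A'$ is strong, the solution is not algebraic over $k(A')$, and so it is generic.

In the remaining case $V$ is free, and $\dim\pr_IV=|I|+\delta((b_i)_{i\in I}/A)$ for all $I$. So $V'$ is primitive. The field $\overline{k(A')}$ is algebraic over a finitely generated extension of $k_0$ over which $V'$ is defined, and \textsf{SEC} provides $b'$.
\end{proof}

\begin{rem}
In an uncountable pseudo-$j$ field, \textsf{SEC} holds for every free and broad $V$. To see this, choose a finitely generated strong $A$ with $k\subseteq k(A)$, form $B$ by adjoining a generic point of $V$ together with towers, and apply the proposition.
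\end{rem}

Define the {\it type} of a finite tuple $b$ in $D(K)$ to be the isomorphism class of the pair $(\langle b\rangle,b)$. By Lemma \ref{level}, a finitely generated partial $j$-field is determined by a level and a prime ideal of a polynomial ring over the countable field $k_0$. So there are only countably many types. Let $\cL^*$ be the language with one relation symbol for each of them. We regard $D(K)$ as an $\cL^*$-structure, in which quantifier-free types are exactly the types just defined.

An isomorphism between strong substructures preserves types. Conversely, a type-preserving bijection between closed substructures restricts to an isomorphism on each $\langle b\rangle$, and so it is an isomorphism of partial $j$-fields.

Recall from \cite{BHHKK}, Definition 2.1, that a structure in a countable language, equipped with a pregeometry $\cl$, is a {\it quasiminimal pregeometry structure} if it has the following properties, in which types are quantifier-free:
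\begin{enumerate}
\item[QM1.] The type of $(a,b)$ determines whether $a\in\cl(b)$.
\item[QM2.] The dimension is infinite.
\item[QM3.] Finite sets have countable closure.
\item[QM4.] If $H,H'$ are countable closed sets, enumerated so as to have the same type, and $a\notin H$, $a'\notin H'$, then $(H,a)$ and $(H',a')$ have the same type.
\item[QM5.] Let $H,H'$ be as in QM4 or empty. If $b,b'$ are finite tuples such that $(H,b)$ and $(H',b')$ have the same type, and $a\in\cl(H,b)$, then $(H,b,a)$ and $(H',b',a')$ have the same type for some $a'$.
\end{enumerate}

\begin{prop}\label{QM}
If $(K,J)$ is an uncountable pseudo-$j$ field, then $D(K)$ is a quasiminimal pregeometry structure in the language $\cL^*$.
\end{prop}

\begin{proof}
QM1 holds since $d(b/\Sigma)=\delta(\langle b\rangle/\Sigma)$. QM2 and QM3 follow from \textsf{CCP}. Case (2) in the proof of Proposition \ref{rich} shows that an isomorphism $A\to A'$ of finitely generated strong substructures extends by sending any point outside $\cl(A)$ to any point outside $\cl(A')$. This gives QM4. Proposition \ref{rich} gives QM5 over the empty set.

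It remains to prove QM5 when the enumerations define an isomorphism $f:H\to H'$ of countable closed substructures. Let $C:=\langle H,b,a\rangle$ and let $c$ be a basis of $C$ over $H$. Then
\begin{align*}
m:=\delta(c/H)=d(b/H)=d(b'/H').
\end{align*}
Let $\g$ be the level given by Lemma \ref{level} for $C$ over $H$, and let $W$ be the locus of $(c,J_\g(c))$ over $k(H)$. Choose a finitely generated strong $H_0\subseteq H$ such that $W$ is defined over $k(H_0)$, such that $d(b/H_0)=m$, and such that $C_0:=H_0\cup Gc$ contains $b$ and $a$. Then $\delta(C_0/H_0)=m$, so $C_0$ is strong and lies in $\cl(H_0,b)$.

Put $H_0':=f(H_0)$. By hypothesis, there is an isomorphism $\langle H_0,b\rangle\to\langle H_0',b'\rangle$ that extends $f|_{H_0}$ and sends $b$ to $b'$. By Proposition \ref{rich}, it extends to an isomorphism from $C_0$ onto a strong substructure $H_0'\cup Gc'$. Let $a'$ be the image of $a$.

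Each $c_i'$ lies in $\cl(H_0',b')$ but not in $\cl(H_0')$, since the same is true of $c_i$ and $H_0$. If $c_i'$ belonged to $H'$, we would have $d(b'/H')\leq d(b'/H_0')-1=m-1$. So $c'$ is a basis of $C':=H'\cup Gc'$ over $H'$. As $C'$ contains $b'$, we have $\delta(c'/H')\geq m$, which says that $(c',J_\g(c'))$ has transcendence degree at least $\dim W$ over $k(H')$. This point lies on $f(W)$, so it is generic there.

By Lemma \ref{level}, $f$ extends to an isomorphism $C\to C'$ sending $c$ to $c'$, and hence $(b,a)$ to $(b',a')$. Since $\delta(C'/H')=m$, the substructure $C'$ is strong. So the isomorphism preserves types.
\end{proof}

\begin{cor}\label{inf}
Let $(K,J)$ be an uncountable pseudo-$j$ field and let $H$ be a countable closed substructure. A subset of $K$ defined in $\langle K,+,\cdot,J\rangle$ by an $\cL_{\omega_1,\omega}$-formula with parameters in $k(H)$ either lies in $k(H)$ or contains $K\setminus k(H)$.
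\end{cor}

\begin{proof}
Consider pairs of finite tuples in $D(K)$ that have the same type over $H$. They form a back-and-forth system: one extends by a point of the closure using QM5, and by a point outside it as in the proof of QM4. Such tuples satisfy the same polynomial equations over $k(H)$ and the same relations $J(x)=y$. The elements of $K\setminus D(K)$ lie in $k_0$ and are left fixed. Hence such tuples satisfy the same $\cL_{\omega_1,\omega}$-formulae over $k(H)$. By QM4, all points of $K\setminus k(H)=D(K)\setminus H$ have the same type over $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Existence was shown after Proposition \ref{exist}, and quasiminimality follows from Corollary \ref{inf}.

Let $K$ and $K'$ be pseudo-$j$ fields of the same uncountable cardinality. Let $\mathcal{K}$ be the class generated by $D(K)$ and its closed substructures under isomorphisms and directed unions of closed embeddings. By Proposition \ref{QM} and \cite{BHHKK}, Theorem 2.3, the class $\mathcal{K}$ has exactly one member of each dimension, up to isomorphism.

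By Proposition \ref{rich} and back-and-forth, any countable closed substructure of $D(K')$ of infinite dimension is isomorphic to any such substructure of $D(K)$. Since $D(K')$ is the directed union of these substructures, it belongs to $\mathcal{K}$. By \textsf{CCP}, both $D(K)$ and $D(K')$ have dimension equal to their cardinality. They are therefore isomorphic as $\cL^*$-structures, and so $K$ and $K'$ are isomorphic as pseudo-$j$ fields.
\end{proof}

\section{The complex field}

We now compare these models with the classical function, which makes $\HH$ a partial $j$-field with $k(\HH)=\CC$.

\subsection{Derivations}

A derivation $\partial$ of $\CC$ is a {\it $j$-derivation} if $\partial(j^{(r)}(z))=j^{(r+1)}(z)\,\partial z$ for all $z\in\HH$ and $r=0,1,2$. These form a complex vector space. For $X\subseteq\CC$, let $\jcl(X)$ be the common kernel of the $j$-derivations that vanish on $X$. We need the following facts from \cite{E18} and \cite{AEK}. The last of them is a form of the Ax--Schanuel theorem of Pila and Tsimerman \cite{PT}.

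\begin{teo}\label{AS}
The operator $\jcl$ is a pregeometry, and the closure of a countable set is a countable algebraically closed field. Let $F$ be $\jcl$-closed. Then $z\in\HH$ lies in $F$ if and only if $j(z)$ does. If $n\geq1$ and the entries of $z\in(\HH\setminus F)^n$ lie in distinct $G$-orbits, then
\begin{align*}
\td\big(F(z,j(z),j'(z),j''(z))/F\big)\geq3n+1.
\end{align*}
\end{teo}

In particular $\td(F(z,j(z))/F)\geq n+1$. So $\HH\cap F$ is a closed substructure of $\HH$, and $k(\HH\cap F)=F$.

\begin{proof}[Proof of Theorem \ref{embed}]
If the conjecture holds, then $\HH$ satisfies the hypotheses of Proposition \ref{exist}. It therefore embeds in a pseudo-$j$ field of cardinality $2^{\aleph_0}$, which is isomorphic to $K$ by Theorem \ref{main}. Conversely, any $\iota$ as in the statement preserves degrees over $\QQ$, the $G$-action and transcendence degrees, so \textsf{SCH} implies the conjecture.
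\end{proof}

From now on, $\Lambda$ is as in Theorem \ref{complex}. It is dense in $\PGL_2(\CC)$. Indeed, the Lie algebra of its closure contains $\mathfrak{sl}_2(\RR)$, which is maximal in $\mathfrak{sl}_2(\CC)$ and is normalised only by $\PGL_2(\RR)$.

Fix a countable $\jcl$-closed field $F$ of infinite transcendence degree such that $\Lambda\subseteq\PGL_2(F)$. Then $\Lambda$ acts freely on $\CC\setminus F$. Fix also a $\jcl$-basis $\mathcal{B}$ of $\CC$ over $F$. For each $s\in\mathcal{B}$, choose a $j$-derivation $\partial_s$ with $\partial_ss=1$ that vanishes on $F$ and on $\mathcal{B}\setminus\{s\}$. For $x\in\CC$, put
\begin{align*}
\supp(x):=\{s\in\mathcal{B}:\partial_sx\neq0\}.
\end{align*}
We have $x\in\jcl(F\cup S_0)$ for some finite $S_0\subset\mathcal{B}$. Any $j$-derivation $\partial$ vanishing on $F$ agrees on this field with $\sum_{s\in S_0}\partial(s)\partial_s$. It follows that $\supp(x)$ is finite and that $x\in\jcl(F\cup\supp(x))$. Hence the sets
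\begin{align*}
\CC_S:=\{x\in\CC:\supp(x)=S\},
\end{align*}
for $S\subset\mathcal{B}$ finite and non-empty, are countable and $\Lambda$-stable, and they partition $\CC\setminus F$.

Let $V$ be a complex affine variety, and let $P_1,\ldots,P_t$ be the reduced Gr\"obner basis of its ideal. The coefficients of the $P_r$ generate the least field of definition of $V$. We let $\supp(V)$ be the union of their supports. It is empty exactly when $V$ is defined over $F$, and only countably many varieties have a given support.

Write $P_r^s$ for the result of applying $\partial_s$ to the coefficients of $P_r$. If $s\notin\supp(V)$, then all $P_r^s$ are zero. If $s\in\supp(V)$, then some $P_r^s$ is non-zero. It involves only standard monomials, so it does not vanish identically on $V$.

\subsection{Generic solutions}

\begin{prop}\label{solve}
Let $V\subseteq(\AAA^1\times Z_\g)^n$ be primitive, with $S:=\supp(V)$ non-empty. Let $A$ be a strong substructure of $\HH$, finitely generated over $\HH\cap F$, such that $V$ is defined over $k(A)$. Then there exist $x_i\in\CC_S$ and $z_i\in\Lambda x_i\cap\HH$ such that the $z_i$ lie in distinct $G$-orbits outside $A$, and $(x_i,j_\g(z_i))_i$ is a generic point of $V$ over $k(A)$.
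\end{prop}

\begin{proof}
Let $\widetilde V$ be the set of $(x,z)\in\CC^n\times\HH^n$ such that $p:=(x_i,j_\g(z_i))_i$ lies in $V$. Outside a proper closed subset of $V$, the following hold:
\begin{itemize}
\item $V$ is smooth at $p$, and $j_\g$ is a local isomorphism onto $Z_\g$ at each $z_i$;
\item each $\pr_I$ has rank $\dim\pr_IV$ at $p$, and no $dy_i$ vanishes at $p$;
\item for each $s\in S$, some $P_r^s(p)$ is non-zero.
\end{itemize}
We work in this open set. We use $(\xi_i,\zeta_i):=(dx_i,dz_i)$ to identify the tangent space of $(\AAA^1\times Z_\g)^n$ at $p$ with $\CC^{2n}$, and we let $T\subset\CC^{2n}$ be the tangent space of $V$. For $v\in\CC^{2n}$, put $\|v\|_i:=|\zeta_i(v)|/{\rm Im}\,z_i$. This is the hyperbolic length of its $i$th component in $\HH$.

Suppose that $\|\cdot\|_i=\|\cdot\|_l$ on $T$, for some $i\neq l$, throughout a non-empty open subset of $\widetilde V$. Then $z_l$ is locally a holomorphic and isometric function of $z_i$, so $z_l=hz_i$ with $h\in\PSL_2(\RR)$. Also $dy_i\wedge dy_l=0$ on $V$, so $y_i$ and $y_l$ are algebraically dependent. Thus $j(z)$ and $j(hz)$ are algebraically dependent functions. This means that $h$ commensurates $\Gamma$, so $h\in G$, contrary to freeness. We can therefore fix a point $(x,z)\in\widetilde V$ at which the seminorms $\|\cdot\|_i$ are non-zero and pairwise distinct on $T$.

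For $s\in\mathcal{B}$, let $T_s$ be the set of $v$ satisfying
\begin{align*}
dP_r(p)v+P_r^s(p)=0\qquad(r=1,\ldots,t).
\end{align*}
It contains $\partial_sp$, so it is a translate of $T$. It varies continuously with $(x,z)$, and it contains $0$ exactly when $s\notin S$. Since $\partial_s$ is a $j$-derivation, the coordinates of $\partial_sp$ are $(\partial_sx_i,\partial_sz_i)_i$. For $c\in\CC^n$, let $L_c\subset\CC^{2n}$ be the subspace defined by $\zeta_i=c_i\xi_i$ for all $i$.

{\it Step 1: for general $c$, we have $T\cap L_c=0$.} Let $U_i$ be the image of the $i$th coordinate plane in $\CC^{2n}/T$. For any $I$ with complement $I'$, broadness gives
\begin{align*}
\dim\sum_{i\in I}U_i=2|I|-(n-\dim\pr_{I'}T)\geq|I|.
\end{align*}
By Rado's theorem \cite{Ra}, these inequalities imply that there are linearly independent vectors $u_i\in U_i$. So the determinant of the images of the $n$ vectors $(1,c_i)$ is a non-zero polynomial in $c$. We denote by $v_s(c)$ the unique point of $T_s\cap L_c$, which is a rational function of $c$.

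{\it Step 2: for $s\in S$, the map $v_s:\CC^n\dashrightarrow T_s$ is dominant.} Let $I$ be the set of $i$ for which $\xi_i(v_s(c))$ vanishes identically. Then $\pr_Iv_s(c)=0$. For $i\notin I$ we recover $c_i$ as $\zeta_i/\xi_i$, so the image of $v_s$ has dimension at least $n-|I|$. As $0\notin T_s$, the set $I$ is proper. If it were non-empty, the image would lie in a translate of $T\cap\ker\pr_I$, whose dimension is less than $n-|I|$ because $V$ is primitive. So $I$ is empty.

{\it Step 3: the choice of $c$.} Fix $s_0\in S$. The quantity $|\partial_{s_0}a|/{\rm Im}\,a$ is constant on each $G$-orbit in $\HH$, and it vanishes on $\HH\cap F$. It therefore takes a finite set $R$ of values on $A$. By our choice of $(x,z)$, none of the real polynomials
\begin{align*}
\|v\|_i^2-\|v\|_l^2\quad(i\neq l),\qquad\|v\|_i^2-r^2\quad(r\in R)
\end{align*}
vanishes identically on a translate of $T$, and neither does any $\zeta_i$. By Steps 1 and 2, we can choose $c\in(\CC^\times)^n$ with $T\cap L_c=0$ such that
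\begin{enumerate}
\item[(1)] $\zeta_i(v_s(c))\neq0$ for all $i$ and all $s\in S$;
\item[(2)] the numbers $\|v_{s_0}(c)\|_i$ are distinct and do not belong to $R$.
\end{enumerate}

{\it Step 4: perturbation.} Choose $h_i\in\PGL_2(\CC)$ with $h_ix_i=z_i$ and derivative $c_i$ at $x_i$. The graph of $(h_1,\ldots,h_n)$ has tangent space $L_c$, so it meets $\widetilde V$ transversally at $(x,z)$. As $\Lambda$ is dense, we may replace the $h_i$ by nearby elements $\lambda_i\in\Lambda$, the point $(x,z)$ by the nearby point of intersection, and $c_i$ by the derivative of $\lambda_i$ at the new $x_i$. Transversality, (1) and (2) are finitely many open conditions, so they persist.

Now $z_i=\lambda_ix_i$ with $\lambda_i\in\PGL_2(F)$, so $\partial_sz_i=c_i\partial_sx_i$ for every $s\in\mathcal{B}$. Hence $\partial_sp=v_s(c)$. This vector is zero for $s\notin S$, so (1) shows that $x_i$ and $z_i$ have support $S$. By (2), the numbers $|\partial_{s_0}z_i|/{\rm Im}\,z_i$ are distinct and outside $R$. The $z_i$ therefore lie in distinct $G$-orbits outside $A$. Since $A$ is strong, $(z,j(z))$ has transcendence degree at least $n$ over $k(A)$. So does $p$, which is thus generic in $V$.
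\end{proof}

\subsection{Rearranging the $j$-function}

\begin{proof}[Proof of Theorem \ref{complex}]
Call a sequence of points of a variety $V$ {\it independent} if each is generic over the field generated by $k_0$, the least field of definition of $V$, and the earlier points. Given an infinite independent sequence and a field of definition $k$ finitely generated over $k_0$, all but finitely many terms are generic over $k$, because $k$ has finite transcendence degree. So \textsf{SEC} is equivalent to the existence of an infinite independent sequence of solutions for each primitive $V$.

We construct $\pi$ separately on each $\CC_S$. For $x\in\CC_S$, the set $\Lambda x\cap\HH$ contains infinitely many $G$-orbits. Indeed, by density $x$ lies in infinitely many of the discs $\lambda^{-1}\HH$, distinct discs come from distinct cosets $G\lambda$, and the action is free.

At each finite stage, we have a $G$-equivariant injection $\pi$ from finitely many orbits in $\CC_S$ to $\HH\cap\CC_S$, with $\pi(x)\in\Lambda x$. By the previous paragraph, we can extend it so that its domain contains any given point of $\CC_S$, or so that its image contains any given point of $\HH\cap\CC_S$.

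We can also extend it so as to solve a given primitive $V$ of support $S$. By Lemma \ref{hull}(1), there is a strong $A\subset\HH$, finitely generated over $\HH\cap F$, that contains the current image of $\pi$ and is such that $V$ is defined over $k(A)$. Then $k(A)$ also contains the current domain. Let $x_i$ and $z_i$ be given by Proposition \ref{solve}. As $V$ is free and the point is generic, the $x_i$ lie in distinct $G$-orbits outside $k(A)$. So we may put $\pi(gx_i):=gz_i$. This gives a solution of $V$ for the function $j\circ\pi$, and it is generic over all the solutions chosen earlier.

There are only countably many points and primitive varieties of support $S$. We may therefore carry out all these steps in a sequence of length $\omega$, treating each variety infinitely often. Taking the union over all $S$, we obtain the bijection $\pi:\CC\setminus F\to\HH\setminus F$.

The countable pseudo-$j$ field obtained from $A=\Sigma$ in Proposition \ref{exist} has infinite transcendence degree, so its underlying field is isomorphic to $F$ over $k_0$. We use such an isomorphism to define $J$ on $D(F)$, and we put $J:=j\circ\pi$ on $\CC\setminus F$. Then $J$ maps $D(F)$ onto $F$ and $\CC\setminus F$ onto $\CC\setminus F$, and \textsf{MOD} holds since $\pi$ is an equivariant bijection.

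Let $F'\supseteq F$ be a countable $\jcl$-closed field. For $x\notin F$, the points $x$ and $\pi(x)$ generate the same field over $F$. Hence $k(D(F'))=F'$, and Theorem \ref{AS} shows that $D(F')$ is closed in $D(\CC)$. This gives \textsf{CCP}. It also gives \textsf{SCH}, since $\Sigma$ is strong in $D(F)$ and $D(F)$ is strong in $D(\CC)$.

Finally, a primitive variety defined over $F$ has an infinite independent sequence of solutions in the pseudo-$j$ field $F$. Any other primitive variety has one by the construction of $\pi$. So \textsf{SEC} holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{blur}]
If $\Lambda\subseteq\PGL_2(\RR)$, then the first projection of $B_\Lambda$ is $\HH$ or $\CC\setminus\RR$, which is neither countable nor co-countable.

Otherwise, let $F$ and $J$ be as above. For $x\notin F$, the map $\pi$ sends $\Lambda x$ onto $\Lambda x\cap\HH$, and so
\begin{align*}
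(x,w)\in B_\Lambda\iff\bigvee_{\lambda\in\Lambda}J(\lambda x)=w.
\end{align*}
The pairs in $B_\Lambda$ with $x\in F$ form a countable subset of $F^2$. Hence $B_\Lambda$ is defined in the pseudo-$j$ field $(\CC,J)$ by an $\cL_{\omega_1,\omega}$-formula with parameters in $F$. The same is then true of any set definable in $\langle\CC,+,\cdot,B_\Lambda\rangle$, once we add finitely many parameters. By Corollary \ref{inf}, such a subset of $\CC$ is countable or co-countable.
\end{proof}

\end{document}
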